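\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\title[Pinching between Clifford values]
{The generalized Chern pinching problem\\
for hypersurfaces with constant mean curvature in spheres}
\author{Claude}
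\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^n$ be a closed hypersurface of the unit sphere with constant mean
curvature $H>0$, and let $S$ be the squared norm of its second fundamental
form. Lei, Xu and Xu asked whether $M$ is isoparametric whenever $S$ stays
between two consecutive isoparametric values. We show that the answer
depends on the size of $\sqrt n\,H$. If $\sqrt n\,H$ is below an absolute
constant, the answer is affirmative on every closed interval between
consecutive Clifford values, in every dimension $n\geq3$. If $\sqrt n\,H$
is above another absolute constant, there are embedded counterexamples in
every odd dimension $n\geq7$. We also prove that a fixed fraction of the
first interval is rigid for every $H$. The scalar curvature is not assumed
to be constant. The rigidity proofs combine a symmetrized Hessian identity,
a Bochner formula for the quadratic defect tensor, and an integrality
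estimate for the cubic moment.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:1}

Let $F:M^n\to\Sph^{n+1}(1)$, $n\geq3$, be an immersion of a closed connected
manifold with nonzero constant mean curvature. Write $A$ for the shape
operator, and choose the unit normal so that
\[
 H=\frac1n\tr A>0,\qquad S=\tr(A^2).
\]
The scalar curvature equals $n(n-1)+n^2H^2-S$.

For $1\leq j\leq n-1$, let $\kappa_j$ be the positive root of
$(n-j)\kappa-j/\kappa=nH$. The Clifford hypersurface
\begin{equation}
 T_j=\Sph^{n-j}\Bigl(\frac1{\sqrt{1+\kappa_j^2}}\Bigr)\times
     \Sph^{j}\Bigl(\frac{\kappa_j}{\sqrt{1+\kappa_j^2}}\Bigr)
 \label{eq:clifford}
\end{equation}
has principal curvatures $\kappa_j$ and $-1/\kappa_j$, of multiplicities
$n-j$ and $j$. Its mean curvature is $H$, and its value of $S$ is
\[
 \alpha_j=(n-j)\kappa_j^2+j\kappa_j^{-2}.
\]
These \emph{Clifford values} satisfy $nH^2<\alpha_1<\dots<\alpha_{n-1}$,
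and all of them tend to $n$ as $H\to0$. The extension of Simons' theorem
\cite{Si} to this setting states that $S\leq\alpha_1$ forces $M$ to be
totally umbilical or to have image $T_1$ \cite{AC,CN,Xu}.

For minimal hypersurfaces, Peng and Terng \cite{PT} proved in dimensions
$n\leq5$ that $n\leq S\leq n+\delta(n)$ implies $S\equiv n$. Ding and Xin
\cite{DX} reached all dimensions, and Lei, Xu and Xu \cite{LXX1} obtained
$\delta(n)=n/18$. When $S>n$ is constant and $n\geq4$, Chen \cite{Ch} proved
$S>85n/59$, and Li--Xu--Xu--Zhao \cite{LXXZ} proved $S>8n/5$. For small
$H>0$, analogous gaps \emph{above} the last value $\alpha_{n-1}$ appear in
\cite{XT,XX1,XX2,LXX2}. Between the Clifford values, Gu, Lei and Xu
\cite{GLX} found a gap above $\alpha_1$ for every $H$ under the assumption
that $S$ is constant; see also \cite{LX}.

Let $\mathcal I(n,H)$ be the set of values of $S$ on closed isoparametric
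hypersurfaces of $\Sph^{n+1}(1)$ with mean curvature $H$. The following
general version of Chern's conjecture was proposed in
\cite[Problem~4.2]{LXX1}.

\begin{problem}[Lei--Xu--Xu]
Let $M^n\to\Sph^{n+1}(1)$ be closed, with constant mean curvature $H$.
\begin{enumerate}
\item[(i)] Suppose that $S$ lies between two consecutive elements of
$\mathcal I(n,H)$. Must $M$ be isoparametric, with $S$ equal to one of them?
\item[(ii)] Suppose that $S\geq\max\mathcal I(n,H)$. Must $M$ be
isoparametric, with $S\equiv\max\mathcal I(n,H)$?
\end{enumerate}
\end{problem}

To our knowledge, (i) was not known on any of the intervals
$[\alpha_j,\alpha_{j+1}]$ without constancy of $S$. We prove it on all of
them when $\sqrt n\,H$ is small.

\begin{theorem}[Pinching between Clifford values]\label{thm:main}
There is an absolute constant $\varepsilon_0\in(0,1/2]$ with the following
property. Let $F:M^n\to\Sph^{n+1}(1)$, $n\geq3$, be a closed connected
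immersed hypersurface with constant mean curvature
$0<H\leq\varepsilon_0/\sqrt n$. If
\begin{equation}
 \alpha_j\leq S\leq\alpha_{j+1}\quad\text{on }M
 \label{eq:hyp}
\end{equation}
for some $1\leq j\leq n-2$, then $S\equiv\alpha_j$ or
$S\equiv\alpha_{j+1}$. Up to an ambient isometry, the image of $F$ is $T_j$
or $T_{j+1}$, respectively.
\end{theorem}

The restriction on $H$ is necessary, and the order $n^{-1/2}$ is optimal.

\begin{theorem}[Counterexamples]\label{thm:examples}
For every integer $k\geq1$ there is a constant $C_k$ such that, whenever
$n\geq2k+2$ and $H\geq C_k/\sqrt n$, the sphere $\Sph^{n+1}(1)$ contains a
closed connected embedded hypersurface with constant mean curvature $H$ and
\begin{equation}
 \alpha_{n-k}+2(n-k)<S<\alpha_{n-k}+4(n-k).
 \label{eq:ex}
\end{equation}
If $k\geq2$, the upper bound in \eqref{eq:ex} is smaller than
$\alpha_{n-k+1}$.
\end{theorem}

By the results of Cartan and M\"unzner \cite[Chapter~3]{CR}, an
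isoparametric hypersurface of odd dimension $n\geq5$ has at most two
principal curvatures. In these dimensions
$\mathcal I(n,H)=\{nH^2,\alpha_1,\dots,\alpha_{n-1}\}$. The cases $k=2$ and
$k=1$ of Theorem~\ref{thm:examples} therefore answer (i) and (ii)
negatively. More precisely, for every odd $n\geq7$, statement (i) holds when
$0<\sqrt n\,H\leq\varepsilon_0$ and fails when $\sqrt n\,H\geq C_2$.

Theorem~\ref{thm:main} also applies to the conjecture of Balmu\c s, Montaldo
and Oniciuc \cite{BMO} on the classification of proper biharmonic
hypersurfaces of spheres. A hypersurface with constant $H>0$ is biharmonic
exactly when $S\equiv n$ \cite{BMO}. The gap theorem of Nistor \cite{Ni}
concerns $H$ near $(n-2)/n$, whereas the next result concerns small $H$.

\begin{corollary}\label{cor:const}
Let $F:M^n\to\Sph^{n+1}(1)$, $n\geq3$, be closed and connected, with
constant mean curvature $0<H\leq\varepsilon_0/\sqrt n$.
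\begin{enumerate}
\item[(a)] If $S$ is constant and $S\leq\alpha_{n-1}$, then $M$ is totally
umbilical or its image is one of the hypersurfaces \eqref{eq:clifford}.
\item[(b)] If $F$ is biharmonic, then $nH=n-2j$ for an integer $j$, and the
image of $F$ is $\Sph^{n-j}(1/\sqrt2)\times\Sph^j(1/\sqrt2)$.
\end{enumerate}
\end{corollary}

Our last result needs no bound on $H$. It gives a gap of the kind found in
\cite{GLX}, with a different constant, for nonconstant scalar curvature.

\begin{theorem}[The first interval]\label{thm:first}
There is an absolute constant $\theta_0>0$ with the following property. If
$F:M^n\to\Sph^{n+1}(1)$, $n\geq3$, is closed and connected, has constant
mean curvature $H>0$, and satisfies
$\alpha_1\leq S\leq\alpha_1+\theta_0(\alpha_2-\alpha_1)$, then
$S\equiv\alpha_1$ and the image of $F$ is $T_1$.
\end{theorem}

Our method comes from Chen's treatment \cite{Ch} of minimal hypersurfaces
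with constant $S$. We take from it the quadratic defect tensor $\Phi$, its
Bochner formula with variable cubic trace, the three-pair bound for the
Codazzi energy, and their use alongside the symmetrized Hessian. The defect
has earlier roots in \cite{YC}. The Hessian estimate and the integral formula
of Lemma~\ref{lem:PT} go back to \cite{PT,CI}, with versions for $H\neq0$ in
\cite{XX1}.

The difficulty below $\alpha_{n-1}$ is that the zeroth-order term in Simons'
formula has no sign. We overcome it by an integrality estimate: the cubic
moment determines a real ``multiplicity'' whose distance from the integers is
bounded by a multiple of $|\Phi|^2$. A test function built from both $S$ and
the cubic moment then shows that $\nabla S$ is small compared with $\nabla A$
in $L^2$. This estimate replaces the constancy of $S$ in \cite{Ch}.

Section~\ref{sec:2} contains the normalization and the algebra of the defect,
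and Section~\ref{sec:3} contains the tensor estimates.
Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:4},
Theorem~\ref{thm:first} in Section~\ref{sec:5}, and
Theorem~\ref{thm:examples} in Section~\ref{sec:6}.

\section{Preliminaries and moment identities}\label{sec:2}

\subsection{Normalization and curvature formulas}
Multiply the induced metric by $n(1+H^2)$. Norms, derivatives and integrals
refer to this new metric, and all integrals are taken over $M$. In
Sections~\ref{sec:2}--\ref{sec:5}, the letter $C$ denotes positive absolute
constants. In particular, they do not depend on $n$, $j$ or $H$. Set
\[
 B=\frac{A-HI}{\sqrt{n(1+H^2)}},\qquad
 \rho=\tr(B^2)=\frac{S-nH^2}{n(1+H^2)},\qquad
 c=\frac1n,\qquad \ell=\frac{\sqrt n\,H}{\sqrt{1+H^2}}.
\]
We assume $S\geq\alpha_1$, so that $\rho>0$.

Write $b_{ijk}=(\nabla_kB)_{ij}$ and $b_{ijkl}=(\nabla_l\nabla_kB)_{ij}$.
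The tensor $b_{ijk}$ is fully symmetric and trace-free. Components are
evaluated at a point, in an orthonormal frame with
$B_{ij}=\mu_i\delta_{ij}$. The Gauss equation reads
\begin{equation}
 R_{ijkl}=K_{ij}(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}),\qquad
 K_{ij}=c+c\ell(\mu_i+\mu_j)+\mu_i\mu_j,
 \label{eq:gauss}
\end{equation}
and we use this formula for $K_{ij}$ also when $i=j$. The Ricci identity is
\begin{equation}
 b_{ijkl}-b_{ijlk}=r_{ij}(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}),
 \qquad r_{ij}=(\mu_i-\mu_j)K_{ij}.
 \label{eq:ricci}
\end{equation}
In particular, $b_{iikk}-b_{kkii}=r_{ik}$.

Define
\[
 a=\frac{\tr(B^3)}{\rho},\quad \tau=\frac a{\sqrt\rho},\quad
 \Phi=B^2-aB-c\rho I,\quad P=|\Phi|^2,\quad \sigma=\rho-1-\ell a,
\]
and let $\varphi_i=\mu_i^2-a\mu_i-c\rho$ be the eigenvalues of $\Phi$. Then
\begin{equation}
 \langle\Phi,I\rangle=\langle\Phi,B\rangle=0,\qquad
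 \langle\Phi,B^2\rangle=P.
 \label{eq:orth}
\end{equation}
The first-order quantities that we need are
\begin{gather*}
 q=|\nabla B|^2,\qquad
 \eta_k=\tfrac12\nabla_k\rho=\sum_i\mu_ib_{iik},\qquad
 d_k=\sum_i\varphi_ib_{iik},\\
 \cA=\sum_{i,j,k}\mu_i^2b_{ijk}^2,\qquad
 \cB=\sum_{i,j,k}\mu_i\mu_jb_{ijk}^2,\qquad
 \cC=\sum_{i,j,k}\mu_ib_{ijk}^2.
\end{gather*}
Cauchy--Schwarz gives $|\tau|\leq1$, $P\leq\rho^2$ and
\begin{equation}
 |\eta|^2\leq\rho q,\qquad |d|^2\leq Pq,\qquad
 |\cB|\leq\cA\leq\rho q,\qquad |\cC|\leq\sqrt\rho\,q.
 \label{eq:CS}
\end{equation}
Differentiating the definitions, we find
\begin{equation}
 \rho\nabla a=3d+a\eta,\qquad
 (\nabla_k\Phi)_{ij}=(\mu_i+\mu_j-a)b_{ijk}
   -(\mu_i\nabla_ka+2c\eta_k)\delta_{ij}.
 \label{eq:dPhi}
\end{equation}
Consequently, if $\rho$ lies between two positive absolute constants, then
\begin{equation}
 |\nabla a|+|\nabla\tau|+|\nabla\Phi|\leq C\sqrt q.
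 \label{eq:grad}
\end{equation}

\begin{lemma}[Simons' formula]\label{lem:simons}
One has
\begin{align}
 r_{ij}&=(\varphi_i\mu_j-\varphi_j\mu_i)+c\ell(\varphi_i-\varphi_j)
          -c\sigma(\mu_i-\mu_j),\label{eq:r}\\
 G&:=\sum_{i,j}r_{ij}^2=2\rho P+2c(\ell^2P+\rho\sigma^2),\label{eq:G}\\
 \Delta B&=\ell\Phi-\sigma B.\label{eq:simons}
\end{align}
Moreover, every Lipschitz function $\psi$ on $M$ satisfies
\begin{equation}
 \int\bigl(\psi q+\langle\nabla\psi,\eta\rangle\bigr)=\int\psi\rho\sigma.
 \label{eq:test}
\end{equation}
\end{lemma}
\begin{proof}
Expand $r_{ij}$ and substitute $\mu_i^2=\varphi_i+a\mu_i+c\rho$ to get
\eqref{eq:r}. By \eqref{eq:orth} and $\tr B=0$, the three skew matrices in
\eqref{eq:r} are mutually orthogonal, which gives \eqref{eq:G}. The Codazzi
equation and \eqref{eq:ricci} give
$(\Delta B)_{ij}=\delta_{ij}\sum_kr_{ik}$, and \eqref{eq:simons} follows from
\eqref{eq:r}. Hence $\diver\eta=q-\rho\sigma$. Integration against $\psi$
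proves \eqref{eq:test}.
\end{proof}

\subsection{Integrality of the cubic moment}
The roots of $x^2-ax-c\rho$ are $(a\pm\delta)/2$, where
$\delta=\sqrt{a^2+4c\rho}$. Put
\begin{equation}
 e_i=\frac{a+\delta-2\mu_i}{2\delta},\qquad
 m=\sum_ie_i=\frac n2\Bigl(1+\frac{\tau}{\sqrt\omega}\Bigr),\qquad
 \omega=\tau^2+4c=\frac{\delta^2}{\rho}.
 \label{eq:m}
\end{equation}
Then $0<m<n$ and $\varphi_i=\delta^2e_i(e_i-1)$. The first two relations in
\eqref{eq:orth} become
\begin{equation}
 \sum_ie_i^2=\sum_ie_i^3=m.
 \label{eq:moments}
\end{equation}
If $P=0$, then $m$ is the multiplicity of the smaller principal curvature.
In general, \eqref{eq:m} defines an increasing correspondence between $m$
and $\tau$, with
\begin{equation}
 \omega=\frac n{m(n-m)},\qquad \frac{d\tau}{dm}=\frac12\omega^{3/2}.
 \label{eq:dtau}
\end{equation}
The integer $m=j$ corresponds to
\[
 \tau_j=\frac{2j-n}{\sqrt{nj(n-j)}}\in(-1,1),\qquad 1\leq j\leq n-1.
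\]

\begin{lemma}[Integrality estimate]\label{lem:integer}
One has $\dist(m,\mathbb Z)\leq8P/\delta^4$. For $1\leq j\leq n-2$,
\begin{equation}
 (\tau-\tau_j)(\tau_{j+1}-\tau)\leq\frac{24P}{\rho^2}.
 \label{eq:integer}
\end{equation}
\end{lemma}
\begin{proof}
We use the polynomial $\pi(e)=3e^2-2e^3$, familiar from the rounding of
almost idempotent matrices. By \eqref{eq:moments}, $m=\sum_i\pi(e_i)$. For
$e\leq1/2$ we have $0<3-2e\leq8(1-e)^2$, so that
$|\pi(e)|\leq8e^2(1-e)^2$. Since $1-\pi(e)=\pi(1-e)$, the same bound holds
for $|1-\pi(e)|$ when $e>1/2$. Therefore
\[
 \bigl|m-\#\{i:e_i>1/2\}\bigr|\leq8\sum_ie_i^2(1-e_i)^2=\frac{8P}{\delta^4}.
\]

In \eqref{eq:integer} we may assume $j\leq m\leq j+1$. On this interval the
function $n/(m(n-m))$ is at most $3/2$, and any two of its values differ by a
factor of at most $2$. Thus \eqref{eq:dtau} gives
\[
 (\tau-\tau_j)(\tau_{j+1}-\tau)\leq2\omega^3(m-j)(j+1-m)
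 \leq2\omega^3\dist(m,\mathbb Z)\leq\frac{16\omega P}{\rho^2}.
\]
This proves \eqref{eq:integer}.
\end{proof}

We now express the pinching conditions in terms of the numbers $\tau_j$. Set
\begin{equation}
 u=\frac1\ell\Bigl(\sqrt\rho-\frac1{\sqrt\rho}\Bigr),\qquad
 \text{so that}\qquad \sigma=\ell\sqrt\rho\,(u-\tau).
 \label{eq:u}
\end{equation}
The function $u$ increases strictly with $S$. On $T_j$ we have $\Phi=0$,
$\tau=\tau_j$ and $\nabla B=0$, and hence $\sigma=0$ by \eqref{eq:simons}.
Thus $S=\alpha_j$ corresponds to $u=\tau_j$, and \eqref{eq:hyp} is
equivalent to
\begin{equation}
 \tau_j\leq u\leq\tau_{j+1}.
 \label{eq:hypu}
\end{equation}

\section{Tensor estimates}\label{sec:3}

\subsection{The symmetrized Hessian}

\begin{lemma}[Peng--Terng formula]\label{lem:PT}
One has
\begin{equation}
 \int\rho P\leq\int\bigl(\cA-2\cB+|\eta|^2\bigr)\leq4\int\rho q.
 \label{eq:PT}
\end{equation}
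\end{lemma}
\begin{proof}
Let $D=\frac13\nabla\tr(B^3)$. For each $k$,
\[
 \nabla_kD_k=\sum_i\mu_i^2b_{iikk}+2\sum_{i,j}\mu_ib_{ijk}^2,\qquad
 \nabla_k\eta_k=\sum_i\mu_ib_{iikk}+\sum_{i,j}b_{ijk}^2.
\]
Since $\diver B=0$ and $\diver(B^2)=\eta$, it follows that
\[
 \diver(BD-B^2\eta)=\sum_{i,k}\mu_i^2\mu_kr_{ik}-(\cA-2\cB)-|\eta|^2.
\]
By \eqref{eq:r} and \eqref{eq:orth}, the sum on the right is
$\rho P+c\rho^2\sigma$. Formula \eqref{eq:test} with $\psi=\rho$ gives
$\int\rho^2\sigma=\int(\rho q+2|\eta|^2)\geq0$. Integration proves the first
inequality, and \eqref{eq:CS} proves the second.
\end{proof}

\begin{proposition}[Hessian identity]\label{prop:hessian}
Let $U$ be the full symmetrization of $\nabla^2B$. Then
\begin{equation}
\begin{split}
 \int\bigl(|U|^2+(1+c)q\bigr)=\int\Bigl[&\cA-2\cB+\frac12\rho P+2|\eta|^2
   -(1+2c)\ell\,\cC\\
 &+\Bigl(1+\frac c2\Bigr)(\ell^2P+\rho\sigma^2)\Bigr].
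\end{split}
 \label{eq:hessian}
\end{equation}
\end{proposition}
\begin{proof}
Put $Z=\sum_{i,j,k,l}b_{ijkl}b_{ijlk}$. Squaring \eqref{eq:ricci} gives
$|\nabla^2B|^2=Z+G$. Since $b_{ijkl}$ is symmetric in its first three
indices and $U$ is an orthogonal projection of $\nabla^2B$,
\[
 |U|^2=\langle U,\nabla^2B\rangle=\frac14|\nabla^2B|^2+\frac34Z=Z+\frac14G.
\]
Integrating by parts, commuting derivatives of $b_{ijl}$, and integrating by
parts again, we obtain $\int Z=\int(|\Delta B|^2-W)$, where
\[
 W=\sum_{i,j,k}\operatorname{Ric}_{kk}b_{ijk}^2
   +2\sum_{i,j,k}K_{ik}\bigl(b_{ijk}^2-b_{iij}b_{kkj}\bigr).
\]
By \eqref{eq:gauss},
$\operatorname{Ric}_{kk}=1-c+(1-2c)\ell\mu_k-\mu_k^2$. As $b_{ijk}$ is
trace-free,
\[
 \sum_{i,j,k}K_{ik}b_{ijk}^2=cq+2c\ell\,\cC+\cB,\qquad
 \sum_{i,j,k}K_{ik}b_{iij}b_{kkj}=|\eta|^2.
\]
Hence $W=(1+c)q+(1+2c)\ell\,\cC-(\cA-2\cB)-2|\eta|^2$. Finally, insert
\eqref{eq:G} and $|\Delta B|^2=\ell^2P+\rho\sigma^2$.
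\end{proof}

\subsection{The Bochner formula for the defect}
As in \cite[\S5]{Ch}, consider the weighted Codazzi energy $\cT$. We also
introduce the scalar $\Theta$, which measures the effect of the mean
curvature:
\[
 \cT=\sum_{i,j,k}(\mu_i+\mu_j-a)^2b_{ijk}^2,\qquad
 \Theta=\sum_i(2\mu_i-a)\varphi_i^2.
\]
The next lemma is a variant of \cite[Proposition~5.2]{Ch}.

\begin{lemma}[Three-pair estimate]\label{lem:pairs}
At every point,
\begin{equation}
 \delta^2q\leq4\cT+4\sqrt P\,q,\qquad \cA\leq4\cT+2\sqrt P\,q.
 \label{eq:pairs}
\end{equation}
\end{lemma}
\begin{proof}
Let $x_i=\mu_i-a/2$, so that $x_i^2=\varphi_i+\delta^2/4$. We have
\[
 (x_i+x_j)^2+(x_j+x_k)^2+(x_k+x_i)^2=x_i^2+x_j^2+x_k^2+(x_i+x_j+x_k)^2.
\]
The symmetry of $b_{ijk}$ therefore gives
$\cT\geq\sum_{i,j,k}x_i^2b_{ijk}^2$. Both assertions now follow from
$|\varphi_i|\leq\sqrt P$, because $\delta^2=4x_i^2-4\varphi_i$ and
$\mu_i^2\leq2x_i^2+\delta^2/2=4x_i^2-2\varphi_i$.
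\end{proof}

\begin{proposition}[Defect estimate]\label{prop:defect}
If $\rho$ lies between two positive absolute constants, then
\begin{equation}
 \int\cT\leq3\int(2\sigma P-\ell\Theta)+C\int\bigl(\sqrt P\,q+|\eta|^2\bigr).
 \label{eq:defect}
\end{equation}
\end{proposition}
\begin{proof}
Apply $\Delta$ to $\Phi=B^2-aB-c\rho I$ and pair the result with $\Phi$. The
terms containing $\Delta a$ and $\Delta\rho$ vanish by \eqref{eq:orth}. With
\eqref{eq:simons}, this leaves
\[
 \langle\Phi,\Delta\Phi\rangle=\ell\Theta-2\sigma P
 +2\sum_{i,j,k}\varphi_ib_{ijk}^2-2\langle\nabla a,d\rangle.
\]
By \eqref{eq:CS} and \eqref{eq:grad}, the last two terms are bounded in
absolute value by $C\sqrt P\,q$. Hence
\[
 \int|\nabla\Phi|^2\leq\int(2\sigma P-\ell\Theta)+C\int\sqrt P\,q.
\]
On the other hand, \eqref{eq:dPhi} and \eqref{eq:CS} give
\[
 \cT\leq3|\nabla\Phi|^2+3\rho|\nabla a|^2+12c|\eta|^2
 \leq3|\nabla\Phi|^2+C\bigl(Pq+|\eta|^2\bigr).
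\]
Since $P\leq\rho\sqrt P$, this proves \eqref{eq:defect}.
\end{proof}

\section{The integral inequality and pinching between Clifford values}
\label{sec:4}

In this section we assume \eqref{eq:hyp} and $\ell\leq1/2$. Since
$|u|\leq1$ by \eqref{eq:hypu}, formula \eqref{eq:u} and Lemma~\ref{lem:PT}
give
\begin{equation}
 \frac12\leq\rho\leq2,\qquad |\sigma|\leq3\ell,\qquad
 \int P\leq16\int q.
 \label{eq:basic}
\end{equation}

\subsection{The gradient of the scalar curvature}
The following step uses the exact position of both endpoints in
\eqref{eq:hyp}.

\begin{proposition}[Gradient estimate]\label{prop:gradient}
One has
\begin{equation}
 \int|\eta|^2\leq C\ell\int q.
 \label{eq:eta}
\end{equation}
\end{proposition}
\begin{proof}
Define the Lipschitz functions
\[
 v=\min\{\max\{\tau,\tau_j\},\tau_{j+1}\},\qquad
 \psi=u+v-\tau_j-\tau_{j+1}.
\]
Then $|\psi|\leq2$. We claim that
\begin{equation}
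 \psi\,(u-\tau)\leq\frac{24P}{\rho^2}.
 \label{eq:sign}
\end{equation}
Where $\tau\geq\tau_{j+1}$, we have $\psi=u-\tau_j\geq0$ and $u-\tau\leq0$.
Where $\tau\leq\tau_j$, we have $\psi=u-\tau_{j+1}\leq0$ and $u-\tau\geq0$.
At all other points $v=\tau$, and
\[
 \psi\,(u-\tau)=(u-\tau_j)(u-\tau_{j+1})+(\tau-\tau_j)(\tau_{j+1}-\tau).
\]
The first product is nonpositive by \eqref{eq:hypu}, and
Lemma~\ref{lem:integer} bounds the second. This proves \eqref{eq:sign}.

By \eqref{eq:u} and \eqref{eq:sign}, $\psi\rho\sigma\leq C\ell P$. Moreover,
\[
 \langle\nabla u,\eta\rangle=\frac{\rho+1}{\ell\rho^{3/2}}|\eta|^2
 \geq\frac{|\eta|^2}{\ell},\qquad
 |\langle\nabla v,\eta\rangle|\leq|\nabla\tau|\,|\eta|\leq Cq
\]
almost everywhere. Thus \eqref{eq:test} yields
$\ell^{-1}\int|\eta|^2\leq C\int(q+\ell P)$, and \eqref{eq:basic} completes
the proof.
\end{proof}

\subsection{Concentration near two principal curvatures}

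\begin{lemma}[Concentration estimates]\label{lem:conc}
One has
\begin{equation}
 \int\bigl(Pq+\rho\sigma^2\bigr)\leq C\ell\int q,\qquad
 \int\cA\leq C\sqrt\ell\int q.
 \label{eq:conc}
\end{equation}
\end{lemma}
\begin{proof}
Take $\psi=P$ in \eqref{eq:test}. Since $|\nabla P|\leq C\sqrt{Pq}$ by
\eqref{eq:grad},
\[
 \int Pq\leq C\ell\int P+\frac12\int Pq+C\int|\eta|^2.
\]
Next take $\psi=\sigma$, and use $\nabla\sigma=2\eta-\ell\nabla a$. This
gives
\[
 \int\rho\sigma^2\leq C\ell\int q+2\int|\eta|^2.
\]
The first assertion follows from \eqref{eq:basic} and \eqref{eq:eta}.

By Cauchy--Schwarz, we now have $\int\sqrt P\,q\leq C\sqrt\ell\int q$. Also,
$|2\sigma P-\ell\Theta|\leq C\ell P$. Proposition~\ref{prop:defect} therefore
gives $\int\cT\leq C\sqrt\ell\int q$, and Lemma~\ref{lem:pairs} gives the
second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $\ell\leq\sqrt n\,H\leq\varepsilon_0$. In \eqref{eq:hessian},
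discard $|U|^2$ and $cq$, and estimate $\frac12\rho P$ by the first inequality
in \eqref{eq:PT}. We obtain
\[
 \int q\leq\frac32\int(\cA-2\cB)
 +C\int\bigl(|\eta|^2+\ell q+\ell^2P+\rho\sigma^2\bigr).
\]
Since $\cA-2\cB\leq3\cA$, the estimates \eqref{eq:basic}, \eqref{eq:eta} and
\eqref{eq:conc} imply
\[
 \int q\leq C\sqrt\ell\int q.
\]
Choose $\varepsilon_0\leq1/2$ with $C\sqrt{\varepsilon_0}<1$. Then
$q\equiv0$, and \eqref{eq:basic} gives $P\equiv0$. Thus $M$ has exactly two
principal curvatures, and both are constant. By Cartan's classification
\cite[Chapter~3]{CR}, the image of $F$ is a product of two spheres. It is
therefore $T_i$, where $i$ is the multiplicity of the smaller principal
curvature. Condition \eqref{eq:hyp} forces $i\in\{j,j+1\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
A constant $S\leq\alpha_{n-1}$ either satisfies $S\leq\alpha_1$ or lies in
one of the intervals \eqref{eq:hyp}. Part (a) follows from the first gap
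theorem \cite{AC,CN,Xu} and Theorem~\ref{thm:main}.

In (b) we have $S\equiv n$. Since $\kappa_{n-1}^2>n-1$, we have
$\alpha_{n-1}>n$, so (a) applies. The umbilical case would give $H=1$, which
is excluded. The equation $\alpha_j=n$ gives $\kappa_j^2=1$ or
$\kappa_j^2=j/(n-j)$, and the second alternative means $H=0$. Hence
$\kappa_j=1$ and $nH=n-2j$.
\end{proof}

\section{The first interval for arbitrary mean curvature}\label{sec:5}

Here $\ell$ is unrestricted. The Hessian identity is not needed, because
$\Theta$ has a favorable sign near $T_1$ up to a higher-order error.

\subsection{The defect near the first Clifford value}
Put $s=\tau-\tau_1$. For $1\leq m\leq2$ we have $1/2\leq\omega\leq3/2$.
By \eqref{eq:dtau}, $d\tau/dm$ is then bounded above and below by positive
absolute constants, and so is $\tau_2-\tau_1$.

\begin{lemma}\label{lem:near}
One has $s\geq0$, $P\leq C\rho^2s$ and $\Theta\geq-C\rho^{5/2}s^2$.
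\end{lemma}
\begin{proof}
By homogeneity, assume $\rho=1$. Let $e_1$ be the largest of the $e_i$. From
\eqref{eq:moments} we get $m\leq e_1m$, and so $1\leq e_1^2\leq m$. Hence
$s\geq0$. If $m\geq5/4$, then $s\geq1/C$, and the other two assertions are
immediate.

Suppose that $m\leq5/4$. Then $m-1\leq Cs$, and
\[
 P=\delta^4\Bigl(\sum_ie_i^4-m\Bigr)\leq\delta^4m(m-1)\leq Cs.
\]
For $i\geq2$ we have $e_i^2\leq m-1\leq1/4$. Only the first term of
$\Theta=\delta^5\sum_i(1-2e_i)e_i^2(1-e_i)^2$ can therefore be negative. It
is at least $-C(e_1-1)^2\geq-Cs^2$.
\end{proof}

\subsection{Integration}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Take $\theta_0\leq1$, so that $\tau_1\leq u\leq\tau_2$. By \eqref{eq:u},
\[
 \frac{d\log\rho}{du}=\frac{2\ell}{\sqrt{4+\ell^2u^2}}.
\]
On $[\tau_1,\tau_2]$ we have $1/6\leq|u|\leq1$ if $n\geq5$, while $\ell<2$ if
$n\leq4$. In both cases the last expression is comparable to $\ell/(1+\ell)$,
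up to absolute factors. Let $\rho_1$ be the value of $\rho$ on $T_1$. It
follows that $1\leq\rho/\rho_1\leq C$, and that $d\rho/du$ varies by at most
an absolute factor. The hypothesis therefore gives
\[
 0\leq w:=u-\tau_1\leq\theta,\qquad \theta=C\theta_0.
\]

Replace $B$ by $B/\sqrt{\rho_1}$, and multiply the metric by
$\ell\sqrt{\rho_1}$. The functions $w$ and $s$ are unchanged. We keep the same
letters for the quantities formed from the new tensor and metric. Then
\[
 \Delta B=\Phi-\sigma B,\qquad \sigma:=\sqrt\rho\,(w-s),\qquad
 1\leq\rho\leq C,\qquad \langle\nabla w,\eta\rangle\geq|\eta|^2/C.
\]
Formula \eqref{eq:test}, Lemma~\ref{lem:pairs} and
Proposition~\ref{prop:defect} use only \eqref{eq:simons} and the symmetries of
$b_{ijk}$. They remain valid, with $\ell$ replaced by $1$.

We first show that
\begin{equation}
 \int(P+s)\leq C\int q.
 \label{eq:Ps}
\end{equation}
We have $\frac13\Delta\tr(B^3)=P-a\rho\sigma+2\cC$. Integrating, and using
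\eqref{eq:test} with $\psi=a$, gives $\int P\leq C\int q$. Put
$s_0=(\tau_2-\tau_1)/4$, and choose $\theta_0$ so small that $\theta\leq s_0$.
Formula \eqref{eq:test} with $\psi=(s-s_0)_+$ gives
$\int(s-s_0)_+^2\leq C\int q$. Where $s\geq2s_0$ we have
$s\leq C(s-s_0)^2$, and where $s\leq2s_0$ Lemma~\ref{lem:integer} gives
$s\leq CP$. This proves \eqref{eq:Ps}.

Next apply \eqref{eq:test} with $\psi=w-\theta$, and then with $\psi=s$. In
view of \eqref{eq:Ps}, we obtain
\begin{gather*}
 \int|\eta|^2\leq C\int(\theta-w)\bigl(q+\rho^{3/2}(s-w)\bigr)
   \leq C\theta\int q,\\
 \int\bigl(sq+\rho^{3/2}s^2\bigr)
   =\int\bigl(\rho^{3/2}sw-\langle\nabla\tau,\eta\rangle\bigr)
   \leq C\sqrt\theta\int q.
\end{gather*}
In particular, $\int\sqrt s\,q\leq C\theta^{1/4}\int q$. Since
$\sigma\leq C\theta$, Proposition~\ref{prop:defect} and Lemma~\ref{lem:near}
now give
\[
 \int\cT\leq C\int\bigl(\theta P+s^2+\sqrt s\,q+|\eta|^2\bigr)
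 \leq C\theta^{1/4}\int q.
\]
Finally, $\delta^2\geq\tau^2\geq\tau_1^2-2s\geq1/6-2s$, so
Lemma~\ref{lem:pairs} implies $q\leq24\cT+C\sqrt s\,q$. Hence
$\int q\leq C\theta^{1/4}\int q$. If $\theta_0$ is small enough, then
$q\equiv0$, and \eqref{eq:Ps} gives $P\equiv0$ and $m\equiv1$. As in the proof
of Theorem~\ref{thm:main}, the image of $F$ is $T_1$.
\end{proof}

\section{Counterexamples for large mean curvature}\label{sec:6}

The examples are thin tubes about a minimal product of spheres. We use the
reduction of Hsiang--Lawson \cite{HL} and perturb a small sphere in the orbit
space, in the manner of Ye \cite{Ye}. Tubes about general minimal submanifolds
were constructed by Mahmoudi, Mazzeo and Pacard \cite{MMP}. We give a direct
argument, since we need all large values of $H$ and estimates that are uniform
in $n$. In this section the metrics are the standard ones, and the constants
in $O(\cdot)$ depend only on $k$.

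\subsection{Reduction to the orbit space}
Put $p=n-k\geq k+2$. Choose positive integers $p_0,\dots,p_{k+1}$ with sum
$p$ such that $t_i:=p_i/p\geq1/(2k+4)$. Let $\Gamma$ be a closed embedded
hypersurface of $\{x\in\Sph^{k+1}:x_i>0\text{ for all }i\}$, with unit normal
$\nu$, shape operator $A_\Gamma=d\nu$, and $h_\Gamma=\tr A_\Gamma$. Then
\[
 M_\Gamma=\{(x_0y_0,\dots,x_{k+1}y_{k+1}):x\in\Gamma,\ y_i\in\Sph^{p_i}\}
\]
is a closed embedded hypersurface of $\Sph^{n+1}(1)$. Its principal curvatures
are those of $\Gamma$, together with $\nu_i/x_i$ of multiplicity $p_i$. With
$f=\sum_it_i\log x_i$, we therefore have
\begin{equation}
 \tr A=h_\Gamma+p\,\partial_\nu f,\qquad
 S=|A_\Gamma|^2+p\sum_i\frac{t_i\nu_i^2}{x_i^2}.
 \label{eq:reduction}
\end{equation}
The restriction of $f$ to $\Sph^{k+1}$ has a critical point at
$o=(\sqrt{t_0},\dots,\sqrt{t_{k+1}})$, where its Hessian is $-2$ times the
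metric. The parameters $t_i$ range over a compact set depending only on $k$.
Hence all derivatives of $f$ are uniformly bounded on a ball of fixed radius
about $o$.

\subsection{The perturbation}
Set
\[
 r=\frac k{nH},\qquad \epsilon=\sqrt p\,r,\qquad\text{so that}\qquad
 r\leq\epsilon\leq\frac{k}{\sqrt n\,H}.
\]

\begin{proposition}\label{prop:tube}
If $\epsilon$ is smaller than a constant depending only on $k$, there is a
smooth embedded sphere $\Gamma$ such that $M_\Gamma$ has constant mean
curvature $H$ and
\begin{equation}
 S=\frac{n^2H^2}{k}+5p+O(\epsilon p).
 \label{eq:Stube}
\end{equation}
\end{proposition}
\begin{proof}
Identify $T_o\Sph^{k+1}$ with $\mathbb R^{k+1}$. For small
$\xi\in\mathbb R^{k+1}$, let $R_\xi$ be the rotation that carries $o$ to
$\exp_o\xi$ along a geodesic. For small $v\in C^{2,1/2}(\Sph^k)$ and
$|\zeta|\leq1$, consider
\[
 \Gamma=R_{r\zeta}\bigl\{\exp_o\bigl(r(1+v(z))z\bigr):z\in\Sph^k\bigr\},
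\]
with its outward normal.

The operator $rA_\Gamma$ does not depend on $\zeta$. It is the shape operator
of the graph $t=1+v$ in the metric $dt^2+r^{-2}\sin^2(rt)g_{\Sph^k}$. It is
therefore a smooth function of $(r^2,v)$ near $(0,0)$, with values in
$C^{0,1/2}$, and it equals $(r\cot r)I$ when $v=0$. Its trace has the
expansion
\[
 rh_\Gamma=k-\frac k3r^2-(\Delta_{\Sph^k}+k)v+O\bigl((r^2+\|v\|)^2\bigr).
\]
Because $df(o)=0$, the function $r^{-1}\partial_\nu f$ is smooth in
$(r,v,\zeta)$ up to $r=0$, and
\begin{equation}
 r^{-1}\partial_\nu f=-2\bigl(1+\langle\zeta,z\rangle\bigr)+O(r+\|v\|).
 \label{eq:df}
\end{equation}

Substitute $v=\epsilon^2w$, and recall that $pr^2=\epsilon^2$. By
\eqref{eq:reduction}, the equation $\tr A=nH=k/r$ becomes
\begin{equation}
 (\Delta_{\Sph^k}+k)w+2\langle\zeta,z\rangle+2+\frac k{3p}=E(w,\zeta).
 \label{eq:fixed}
\end{equation}
By Taylor's theorem, $E$ and its derivative in $(w,\zeta)$ are $O(\epsilon)$
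in $C^{0,1/2}$, uniformly for $\|w\|_{C^{2,1/2}}\leq4$ and $|\zeta|\leq1$.

Restrict $w$ to be $L^2$-orthogonal to the linear functions, which form the
kernel of $\Delta_{\Sph^k}+k$. Then
$(w,\zeta)\mapsto(\Delta_{\Sph^k}+k)w+2\langle\zeta,z\rangle$ is an
isomorphism onto $C^{0,1/2}(\Sph^k)$, and it depends only on $k$. When $E$ is
replaced by $0$, the solution of \eqref{eq:fixed} is $w_0=-2/k-1/(3p)$,
$\zeta=0$. For small $\epsilon$, the contraction principle gives a solution
of \eqref{eq:fixed} with $\|w-w_0\|+|\zeta|=O(\epsilon)$. It is smooth by
elliptic regularity.

For this solution, \eqref{eq:reduction} and \eqref{eq:df} give
$h_\Gamma=k/r+2pr+O(\epsilon pr)$, and so
\[
 \frac{h_\Gamma^2}{k}=\frac{n^2H^2}{k}+4p+O(\epsilon p).
\]
The trace-free part of $A_\Gamma$ is $O(\epsilon^2/r)$, so its squared norm
is $O(\epsilon^2p)$. Finally, $x_i^2=t_i+O(r)$ on $\Gamma$, and thus
$\sum_it_i\nu_i^2/x_i^2=1+O(r)$. Substitution in \eqref{eq:reduction} proves
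\eqref{eq:Stube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
The number $\kappa=\kappa_{n-k}$ satisfies $k\kappa-p/\kappa=nH$. In
particular, $\kappa\geq1/r$, and
\[
 \alpha_{n-k}=k\kappa^2+\frac p{\kappa^2}
 =\frac{n^2H^2}{k}+2p+\frac{p}{\kappa^2}-\frac{p^2}{k\kappa^2}
 =\frac{n^2H^2}{k}+2p+O(\epsilon^2p).
\]
The hypersurface of Proposition~\ref{prop:tube} therefore satisfies
$S=\alpha_{n-k}+3p+O(\epsilon p)$. If $k\geq2$, then
$\kappa_{n-k+1}\geq nH/(k-1)$, and so
\[
 \alpha_{n-k+1}\geq\frac{n^2H^2}{k-1}\geq\frac{n^2H^2}{k}+\frac p{\epsilon^2}.
\]
Since $\epsilon\leq k/C_k$, both assertions hold when $C_k$ is large enough.
\end{proof}

\begin{remark}\label{rem:scope}
We have not computed the constants $\varepsilon_0$, $\theta_0$ and $C_k$. For
large $H$, Theorem~\ref{thm:examples} shows that the conclusion of
Theorem~\ref{thm:main} fails for every $j$ with $n/2+1\leq j\leq n-2$. We do
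not decide whether it holds on the full intervals with smaller $j$. For small
$H$, we do not treat the range $S\geq\alpha_{n-1}$. In particular, our results
do not settle the minimal case $H=0$ of the problem, which is the strong form
of Chern's conjecture.
\end{remark}

\end{document}
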